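# On the uniformization problem for countable words

Claude

*Autonomous unpublished manuscript*

**Abstract**

By a theorem of Lifsches and Shelah, all monadic second-order formulas have definable uniformizers over an ordinal $\alpha$ iff $\alpha<\omega^\omega$. Rabinovich and Shomrat left open whether one can decide which formulas have a uniformizer over $\omega^\omega$. We first prove that the existence of a uniformizer is decidable over every monadically definable class of countable linear orderings. From a formula and a definition of the class we compute a single candidate, which is a uniformizer whenever one exists.

We then apply this result to the scattered orderings, the integers, the rationals and the individual countable ordinals. In particular, the uniformization problem over $\omega^\omega$ is decidable.

## 1 Introduction

Monadic second-order logic (MSO) is decidable over the countable ordinals [2] and over the class of all countable linear orderings [15, 19]. Automata on words indexed by such orderings were introduced in [1]. In [4], the MSO-definable languages of countable words were characterized as the languages recognized by finite algebras.

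A uniformizer of a definable relation is a definable function that is included in the relation and has the same domain. Rabin asked whether uniformizers always exist over the infinite binary tree, and Gurevich and Shelah [8] showed that they do not, see also [3]. They always exist over $\omega$ [20], and more generally, over exactly those ordinals that are less than $\omega^\omega$ [11]. For example, no formula picks a cofinal $\omega$-sequence in $\omega^\omega$. Automorphisms are a second obstacle: no formula picks an integer. The finitely presented orderings over which uniformizers always exist were characterized in [12].

Where uniformizers may fail to exist, the *uniformization problem* asks whether a given formula has one. Rabinovich and Shomrat [17, 18] solved it over every countable ordinal for formulas without input variables, and also solved a restricted version with inputs. The full problem was left open already for $\omega^\omega$, cf. [16, Section 10] and [18], and to our knowledge it has remained open. We solve it for every countable ordinal and for every MSO-definable class of countable linear orderings, whether well-ordered, scattered or neither.

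Our proof resembles an argument of Ésik and Okawa [7]. They convert a Müller grammar to a Büchi grammar by treating its strong components in order of height. If no nonterminal is *reproductive*, that is, derives infinitely many copies of itself, then the infinite behavior within a component is linear. A classical theorem on $\omega$-words then applies, and the components are assembled by substitution. We simplify an unknown uniformizer. The strong components correspond to the $\mathcal J$-classes of its algebra, and the classical theorem to uniformization over $\omega$. Two difficulties arise in our setting. First, reproductive components do occur. We show that in such a component the uniformizer acts locally. Second, the number of components is not bounded in terms of the given formula. We skip all but boundedly many of them, by repeatedly replacing a factor by an element of least height that offers no additional outputs.

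Several ingredients come from elsewhere. Tracking sets of values in order to bound quantifier depth is familiar from pointlike sets and first-order separation [9, 14], studied over ordinals in [5]. The arguments with Green's relations in Lemmas 4.2 and 4.3 are of a known kind, cf. [6, 13]. Condensing discrete intervals and shuffles goes back to [10, 19].

## 2 Basic notions

### 2.1 Words

All linear orderings in this paper are countable, possibly finite or empty, and all alphabets are finite. The order types of the nonnegative integers, the negative integers, the integers and the rationals are $\omega$, $-\omega$, $\zeta$ and $\eta$. We call an ordering *short* if it is finite or of type $\omega$ or $-\omega$.

A *word* over $A$ is a linear ordering of *positions* labeled in $A$, taken up to isomorphism. The set of all words over $A$ is $A^\sharp$. The letter at position $x$ of $w$ is $w(x)$. A *factor* is the restriction of a word to a convex set of positions, and we use the notation $w_{<x}$, $w_{>x}$, $w[x,y]$ and $w[x,y)$ for factors. The concatenation of words $w_i$ along a linear ordering $I$ is $\prod_{i\in I}w_i$.

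A *shuffle* is a word of type $\eta$ in which every letter that occurs at all occurs between any two positions. By the back-and-forth argument, two shuffles with the same letters are isomorphic.

### 2.2 Monadic logic and uniformization

MSO formulas over words use the order, a predicate for each letter, and quantifiers over positions and sets of positions. The *$k$-type* of a word is the set of sentences of quantifier depth at most $k$ that it satisfies. The $k$-type of a *pointed word* $(w,x)$ is defined likewise, using formulas with one free position variable. Over a given alphabet there are finitely many $k$-types. Each is defined by a formula of depth at most $k$, and these formulas can be listed effectively. By the *composition theorem* [19], the $k$-type of $\prod_{i\in I}w_i$ is determined by the $I$-indexed family of the $k$-types of the $w_i$. This also holds when one of the $w_i$ is pointed.

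Let $\varphi(\bar X,\bar Y)$ be a formula in the language of order, where $\bar X$ and $\bar Y$ are tuples of set variables. A formula $\psi(\bar X,\bar Y)$ is a *uniformizer* of $\varphi$ over a class $\mathcal C$ of orderings if the following hold in every member of $\mathcal C$:

- $\psi$ implies $\varphi$;
- for every $\bar X$ satisfying $\exists\bar Y\varphi$, exactly one $\bar Y$ satisfies $\psi$.

These two conditions can be written as an MSO sentence.

THEOREM 2.1 ([15, 19]) *It is decidable whether an MSO sentence holds in all countable linear orderings.*

THEOREM 2.2 ([20, 11], see also [18]) *Every formula has a uniformizer over each ordinal $\alpha<\omega^\omega$.*

Over the finite orderings one may choose the lexicographically least $\bar Y$, and the case of $-\omega$ is symmetric to that of $\omega$. Hence every formula has a uniformizer over the class of short orderings. By Theorem 2.1, one can be found by search.

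### 2.3 Algebras

An *algebra* is a set $S$ with a map $\pi:S^\sharp\to S$ such that $\pi(s)=s$ for one-letter words and
$$\pi\Big(\prod_{i\in I}w_i\Big)=\pi\Big(\prod_{i\in I}\pi(w_i)\Big).$$
We call $\pi(w)$ the *value* of $w$. An algebra is in particular a monoid. We write $s^\omega$ and $s^{-\omega}$ for the values of $ss\cdots$ and $\cdots ss$. Morphisms and congruences are required to respect all countable concatenations. A language is *recognized* by $S$ if it is $h^{-1}(F)$ for a morphism $h:A^\sharp\to S$ and a set $F\subseteq S$.

THEOREM 2.3 ([4]) *A language of countable words is MSO-definable iff it is recognized by a finite algebra. Both translations are effective.*

Here a finite algebra is presented by finitely many tables, subject to axioms that can be checked [4]. Thus the algebras of a given size can be listed. It follows that from $p$ and $q$ we can compute a $k$ such that, over at most $p$ letters, every language recognized by an algebra with at most $q$ elements is definable with depth $k$.

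We recall Green's relations in a finite monoid $S$, cf. [13]. We write $s\le_{\mathcal J}t$ if $s\in StS$. The relations $s\mathrel{\mathcal J}t$, $s\mathrel{\mathcal R}t$ and $s\mathrel{\mathcal L}t$ mean $SsS=StS$, $sS=tS$ and $Ss=St$, respectively, and $\mathcal H=\mathcal R\cap\mathcal L$. We use the following standard facts.

- If $st\mathrel{\mathcal J}s$ then $st\mathrel{\mathcal R}s$. If $st\mathrel{\mathcal J}t$ then $st\mathrel{\mathcal L}t$.
- Right multiplication preserves $\mathcal L$, and left multiplication preserves $\mathcal R$.
- The $\mathcal H$-classes within a $\mathcal J$-class have equal size. The $\mathcal H$-class of an idempotent is a group.
- If $e\mathrel{\mathcal J}f$ are idempotents, then $e=pq$ and $f=qp$ for some $p,q$.

## 3 Definable labelings

In this section we restate uniformization in terms of the values that formulas of a given depth can produce on a word.

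Fix a finite algebra $M$. We call a quantity *bounded* if it has an upper bound computable from $M$ alone. By Theorem 2.3, there is a bounded $\kappa$ such that each language $\pi^{-1}(m)\subseteq M^\sharp$ is definable with depth $\kappa$.

A *choice alphabet* is an alphabet $A$ with a nonempty set $[a]\subseteq M$ assigned to each letter $a$. A *labeling* of $w\in A^\sharp$ is a word over $M$ with the same positions, whose letter at each $x$ belongs to $[w(x)]$. Let $V(w)$ be the set of values of all labelings of $w$.

A *$k$-rule* $g$ assigns to each pointed word $(w,x)$ an element $g(w,x)\in[w(x)]$ that depends only on the $k$-type of $(w,x)$. It thus gives a labeling $g(w)$ of every word $w$. There are finitely many $k$-rules. We define
$$V_k(w)=\{\pi(g(w)): g\text{ is a $k$-rule}\}.$$
Equivalently, $V_k(w)$ is the set of values of those labelings of $w$ in which the label of $x$ depends only on the $k$-type of $(w,x)$. Clearly $\emptyset\ne V_k(w)\subseteq V_{k+1}(w)\subseteq V(w)$.

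For a $k$-rule $g$, the condition $\pi(g(w))=m$ is definable with depth $k+\kappa$: substitute the formulas describing $g$ for the letter predicates in a definition of $\pi^{-1}(m)$. In particular, the $(k+\kappa)$-type of $w$ determines $V_k(w)$.

Given $\varphi(\bar X,\bar Y)$, code the values of $\bar X$ and $\bar Y$ by words over alphabets $A$ and $B$ of bit vectors. Suppose that $h:(A\times B)^\sharp\to M$ is a morphism and that $h^{-1}(F)$ is the language defined by $(\exists\bar Y\varphi)\to\varphi$. Make $A$ a choice alphabet by $[a]=\{h(a,b):b\in B\}$. We then say that $(M,A,F)$ *represents* $\varphi$. Such a triple can be computed from $\varphi$.

LEMMA 3.1 *Suppose that $(M,A,F)$ represents $\varphi$. Then $\varphi$ has a uniformizer over a class $\mathcal C$ iff there is a $k$ such that $V_k(w)\cap F\neq\emptyset$ for every $w\in A^\sharp$ whose ordering is in $\mathcal C$. Moreover, from any $k$ one can compute a formula $\psi_k$, which is a uniformizer over $\mathcal C$ whenever $k$ has this property.*

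*Proof.* Suppose that a uniformizer exists. Extend the function it defines to a total function $f$ by using a constant letter of $B$ outside its domain. The conditions $f(w)(x)=b$ are defined by formulas of some depth $k$ independent of $w$. The labeling $x\mapsto h(w(x),f(w)(x))$ then has its value in $V_k(w)\cap F$.

Conversely, for $a\in A$ and $m\in[a]$, fix $b_{a,m}\in B$ with $h(a,b_{a,m})=m$. Each $k$-rule $g$ gives a definable function $f_g$ by $f_g(w)(x)=b_{w(x),g(w,x)}$. Enumerate the $k$-rules, and let $\psi_k$ say that $\bar Y=f_g(\bar X)$ for the first $g$ such that $\varphi(\bar X,f_g(\bar X))$ holds. If $w$ satisfies $\exists\bar Y\varphi$ and $V_k(w)$ meets $F$, then such a $g$ exists. □

LEMMA 3.2 *There is a bounded $d_0\ge3$ such that $V_{d_0}(w)=V(w)$ for every short word $w$ over any choice alphabet. For each $\alpha<\omega^\omega$ there is a $d$ such that $V_d(w)=V(w)$ for all words of type $\alpha$.*

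*Proof.* First take the alphabet of all nonempty sets $X\subseteq M$, with $[X]=X$. For each $m\in M$, the relation "$v$ is a labeling of $w$ with value $m$" is definable. Compute a uniformizer of it over the short orderings. The label that this uniformizer puts at $x$ is described by formulas in $x$. Let $d_0\geq 3$ bound their depths, for all $m$.

For any other choice alphabet, replace the predicate for $X$ by the disjunction of the predicates for the letters $a$ with $[a]=X$. This does not change the depth. The second claim follows in the same way from Theorem 2.2. □

Let $w$ and $w'$ be words over possibly different choice alphabets, and let $I$ be the ordering of $w'$. We say that $w$ *reduces to $w'$ at depth $d$* if $w=\prod_{i\in I}w_i$ for nonempty factors $w_i$, called *blocks*, such that:

1. the relation "$x$ and $y$ lie in the same block" is defined in $w$ by a formula $E(x,y)$ of depth at most $d$, without parameters;
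2. the letter $w'(i)$ depends only on the $d$-type of $w_i$;
3. $[w'(i)]\subseteq V_d(w_i)$ for all $i$.

LEMMA 3.3 *If $w$ reduces to $w'$ at depth $d$, then $V_k(w')\subseteq V_{k+2d+\kappa+1}(w)$ for all $k$.*

*Proof.* Let $(m_i)_{i\in I}$ be the labeling of $w'$ given by a $k$-rule. Label $w_i$ using the first $d$-rule $g$ with $\pi(g(w_i))=m_i$, which exists by condition 3. The resulting labeling of $w$ has the same value as $(m_i)_{i\in I}$. The label of a position $x$ of $w_i$ is determined by the $k$-type of $(w',i)$ and the $(d+\kappa)$-type of $(w_i,x)$.

The second of these types is determined by the $(2d+\kappa)$-type of $(w,x)$, as we can relativize position quantifiers to the block of $x$. For the first, interpret $w'$ in $w$. A position stands for its block, and a set stands for the set of blocks that it meets. Equality, order and membership are then expressed with depth at most $d+1$, using $E$. By condition 2 and relativization, the letter predicates are expressed with depth at most $2d$. So the $k$-type of $(w',i)$ is determined by the $(k+2d+1)$-type of $(w,x)$. □

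Next we collect all rules of a given depth in one algebra. Its size is not bounded.

LEMMA 3.4 *Let $A$ be a choice alphabet and $n\ge0$. There exist a finite algebra $S$, a surjective morphism $\sigma:A^\sharp\to S$ and nonempty sets $[s]\subseteq M$, $s\in S$, such that $[\sigma(u)]=V_n(u)$ for all $u\in A^\sharp$ and the following holds.*

$(*)$ *For all $w\in S^\sharp$ and $m\in[\pi(w)]$, there is a labeling of $w$ with value $m$ in which the label of $x$ depends only on the triple $(\pi(w_{<x}),\,w(x),\,\pi(w_{>x}))$.*

*Proof.* For an $n$-rule $g$ and words $l,r$, define $g_{l,r}(u,x)=g(lur,x)$. By the composition theorem, this is an $n$-rule, and it depends only on $g$ and the $n$-types of $l$ and $r$. If $l_i=\prod_{j<i}u_j$ and $r_i=\prod_{j>i}u_j$, then
$$\pi\Big(g\Big(\prod_i u_i\Big)\Big)=\pi\Big(\prod_i\pi\big(g_{l_i,r_i}(u_i)\big)\Big).\tag{1}$$
Call $u$ and $v$ equivalent if they have the same $n$-type and $\pi(g(u))=\pi(g(v))$ for all $n$-rules $g$. By (1) and the composition theorem, this is a congruence of finite index. Let $\sigma:A^\sharp\to S$ be the quotient morphism. Then $[\sigma(u)]=V_n(u)$ is well defined.

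To prove $(*)$, fix a word $u_s\in\sigma^{-1}(s)$ for each $s\in S$, and let $u=\prod_x u_{w(x)}$. Since $\sigma(u)=\pi(w)$, we have $m=\pi(g(u))$ for some $n$-rule $g$. Label $x$ by $\pi(g_{l_x,r_x}(u_{w(x)}))\in[w(x)]$. By (1), this labeling has value $m$. The $n$-types of $l_x$ and $r_x$ are determined by $\sigma(l_x)=\pi(w_{<x})$ and $\sigma(r_x)=\pi(w_{>x})$. □

## 4 Reproductive and non-reproductive classes

In this section, $S$ is a finite algebra that is also a choice alphabet and satisfies $(*)$. We call $u\in S^\sharp$ *exact* if
$$[\pi(u)]\subseteq V_{d_0}(u).$$
We will show that words which stay within one $\mathcal J$-class are exact, however large $S$ may be.

LEMMA 4.1 *Short words, shuffles, and words of type $\zeta$ over a single letter are exact.*

*Proof.* By $(*)$ we have $[\pi(u)]\subseteq V(u)$, so the first case follows from Lemma 3.2. In the other cases $u_{<x}$ and $u_{>x}$ do not depend on $x$. Hence the labels provided by $(*)$ depend only on the letter $u(x)$. □

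Number the $\mathcal J$-classes of $S$ by distinct positive integers, so that classes lower in $\le_{\mathcal J}$ get smaller numbers. The *height* of an element is the number of its class. Thus the height of the value of a word is at most the height of the value of any of its factors.

Fix a $\mathcal J$-class $K$. An element is *low* if its height is smaller than that of $K$, and *high* if it is greater. A *$K$-position* is a position whose letter is in $K$. A word is *$K$-tight*, or just *tight*, if each factor with at least two positions contains a letter that is not high. A word is *smooth* if it is nonempty and tight and its value is in $K$.

A smooth word has no low letter and has a $K$-position. Each of its factors that contains a $K$-position is smooth. We will also use the implication
$$t,\ st,\ tr\in K\ \Longrightarrow\ str\in K,\tag{2}$$
which holds because $st\mathrel{\mathcal L}t$ gives $str\mathrel{\mathcal L}tr$.

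In analogy with [7], we call $K$ *reproductive* if some word with infinitely many $K$-positions has its value in $K$.

LEMMA 4.2 *If $K$ is not reproductive, then all smooth words are finite. If $K$ is reproductive, then its $\mathcal H$-classes are singletons.*

*Proof.* The first claim holds because, by tightness, an infinite smooth word has infinitely many $K$-positions.

Suppose that $\pi(w)\in K$ and that $w$ has infinitely many $K$-positions. By symmetry, we may assume that they include a sequence $x_0<x_1<\cdots$. By Ramsey's theorem, we may assume that all factors $w[x_i,x_j)$ with $i<j$ have the same value $e$, which is then an idempotent of $K$. Since $e^\omega=ee^\omega$ is the value of a factor of $w$, it lies in $K$. So $e^\omega\mathrel{\mathcal R}e$, and $e=e^\omega c$ for some $c$.

Let $t\mathrel{\mathcal H}e$. Some positive power of $t$ is $e$, so $t^\omega=e^\omega$ and $te^\omega=e^\omega$. Therefore $t=te=te^\omega c=e^\omega c=e$. □

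We define the *right end* of a word as follows. It is empty if the word has no last position. It is the last letter if the last position is a $K$-position or has no immediate predecessor. Otherwise it consists of the last two letters. The *left end* is defined symmetrically. Note that a word has the same right end as any of its suffixes that contains a $K$-position.

LEMMA 4.3 *Smooth words with the same right end have $\mathcal L$-equivalent values. Smooth words with the same left end have $\mathcal R$-equivalent values.*

*Proof.* By symmetry, it suffices to consider smooth words $u,v$ with the same right end $z$.

Suppose that $z$ is empty. By tightness, $u$ has a cofinal $\omega$-sequence of $K$-positions. By Ramsey's theorem, some smooth suffix of $u$ has value $e^\omega$ for an idempotent $e\in K$. Hence $\pi(u)\mathrel{\mathcal L}e^\omega$. Likewise $\pi(v)\mathrel{\mathcal L}f^\omega$ for an idempotent $f\in K$. Writing $e=pq$ and $f=qp$, we get $e^\omega=pf^\omega$ and $f^\omega=qe^\omega$. So $\pi(u)\mathrel{\mathcal L}\pi(v)$.

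If $z$ has a $K$-position, then $z$ is smooth and $\pi(u)\mathrel{\mathcal L}\pi(z)\mathrel{\mathcal L}\pi(v)$.

In the remaining case, tightness implies that $z$ is a single high letter. Then $u=u'z$ and $v=v'z$, where $u'$ and $v'$ are smooth and have no last position. By the first case $\pi(u')\mathrel{\mathcal L}\pi(v')$, and we multiply by $z$ on the right. □

LEMMA 4.4 *Let $N\subseteq S$ have at most $2^{|M|}$ elements. The set of smooth words over $N$ that begin and end with a $K$-position is definable with bounded depth.*

*Proof.* Tightness is definable with depth 3. Suppose that $K$ is not reproductive. A tight word that begins and ends with a $K$-position is then smooth iff it is finite and none of its factors with at most three positions has a low value. Necessity follows from Lemma 4.2. For sufficiency, the factor from one $K$-position to the next, inclusive, has at most three positions. Its value is therefore in $K$, and we apply (2) repeatedly. The stated condition is definable with a fixed depth.

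Suppose that $K$ is reproductive. Call a word *bad* if it is not tight or its value is low. Identify all bad words over $N$ with each other, and identify two other words if they have the same 3-type and the same value. This is a congruence, since a word with a bad factor is bad, and since the 3-type and the value determine whether a word is bad.

A word that is not bad is empty, a single high letter, or smooth. By Lemmas 4.2 and 4.3, the value of a smooth word is determined by its two ends. So the smooth words over $N$ have at most $(1+|N|+|N|^2)^2$ values, and the congruence has bounded index. The set in question is a union of its classes. The claim follows from the remark after Theorem 2.3. □

Call a nonempty word $u$ *locally smooth* if any two of its positions, equal or not, lie in a smooth factor $u[x,y]$, where $x$ and $y$ are $K$-positions. The value of $u$ itself may be low.

LEMMA 4.5 *Every locally smooth word is exact.*

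*Proof.* Let $u$ be locally smooth. If $K$ is not reproductive, then all closed intervals of $u$ are finite, so $u$ is short or of type $\zeta$. By Lemma 4.1, we may thus assume that $K$ is reproductive or $u$ is of type $\zeta$.

Let $x<y$ be positions such that $(u,x)$ and $(u,y)$ have the same 3-type. We show that $\pi(u_{<x})=\pi(u_{<y})$. By symmetry we then also have $\pi(u_{>x})=\pi(u_{>y})$, and $(*)$ gives $[\pi(u)]\subseteq V_3(u)$.

The 3-type of $(u,x)$ determines whether $u_{<x}$ is empty, and it determines the right end of $u_{<x}$. Hence $u_{<x}$ is nonempty and has the same right end as $u_{<y}$. By local smoothness there is a $K$-position $x_0<x$. For any such $x_0$, the words $u[x_0,x)$ and $u[x_0,y)$ are smooth and have the same ends. By Lemma 4.3, their values $a$ and $b$ satisfy $a\mathrel{\mathcal H}b$. If $K$ is reproductive, then $a=b$ by Lemma 4.2, and we are done.

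Suppose that $u$ is of type $\zeta$. By Ramsey's theorem, we can choose $K$-positions $\cdots<x_{-1}<x_0<x_1<x$ such that all factors $u[x_i,x_j)$ with $i<j$ have the same idempotent value $e\in K$. For this choice of $x_0$,
$$ea=a,\qquad eb=b,\qquad \pi(u_{<x})=e^{-\omega}a,\qquad \pi(u_{<y})=e^{-\omega}b.$$
Write $b=ca$ and let $t=ece$, so that $b=ta$. Since $b\le_{\mathcal J}t\le_{\mathcal J}e$, we have $t\in K$. Since $t=et=te$, it follows that $t\mathrel{\mathcal H}e$. Thus $t^{-\omega}=e^{-\omega}$, whence $e^{-\omega}t=e^{-\omega}$ and $e^{-\omega}b=e^{-\omega}ta=e^{-\omega}a$. □

## 5 Uniformizers of bounded depth

We keep the notation of the previous section. Our aim is to turn every nonempty word into a single letter by a bounded number of reductions at bounded depth.

For each $X\subseteq M$ that includes some set $[s]$, choose an element $\nu(X)\in S$ of least height such that $[\nu(X)]\subseteq X$. Let $N$ be the set of the chosen elements. Then $|N|\le 2^{|M|}$, whatever the size of $S$.

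For an exact word $u$, the element $\bar u=\nu(V_{d_0}(u))$ is defined, and it depends only on the $(d_0+\kappa)$-type of $u$. Its height is at most that of $\pi(u)$. We call $u$ *ripe* if $\bar u$ is low. Thus every exact word with a low value is ripe.

LEMMA 5.1 *Every nonempty $K$-tight word $w$ over $N$ reduces at bounded depth to a word over $S$ in which each factor with at least four positions has a low value.*

*Proof.* Call $K$-positions $x\le y$ *linked* if $w[x,y]$ is smooth. If $x$ and $y$ are linked, then so are any two $K$-positions in $[x,y]$. Together with (2), this shows that being linked is an equivalence relation whose classes have pairwise disjoint convex hulls. These hulls are the *main blocks*. Every other position forms a block by itself.

By Lemma 4.4, this factorization is definable with bounded depth. The main blocks are locally smooth, so all blocks are exact. Note that any factor of $w$ containing two main blocks has a low value, since it contains two $K$-positions that are not linked.

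Replace each ripe block $u$ by $\bar u$. A block that is not ripe is either a single high letter, which we keep, or a smooth main block $u$. In the latter case, the ends of $u$ determine the $\mathcal H$-class of $\pi(u)$, by Lemma 4.3. We replace $u$ by the first element $s$ of this class, in a fixed enumeration of $S$, such that $[s]\subseteq V_{d_0}(u)$. There is such an element, since $\pi(u)$ is one. Each new letter depends only on the $(d_0+\kappa)$-type of its block. So we have a reduction at bounded depth.

Suppose that a factor $v$ of the new word has at least four positions and that its value is not low. Then none of its blocks is ripe. Its $K$-positions are therefore exactly those that come from main blocks, and $v$ is tight because $w$ is. Hence $v$ is smooth and has at least two $K$-positions.

If $K$ is reproductive, then by Lemma 4.2 each letter of $v$ is the value of its block. So $\pi(v)$ is the value of a factor of $w$ containing two main blocks. It is therefore low, a contradiction.

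If $K$ is not reproductive, then $v$ is finite. Take two consecutive $K$-positions of $v$, with letters $s'$ and $t'$. Let $s$ and $t$ be the values of their blocks, and let $c$ be the value of the factor between them, which is the same in $v$ and in $w$. Then $sct$ is low. Since $s'\mathrel{\mathcal H}s$ and $t'\mathrel{\mathcal H}t$, we have
$$s'ct'\mathrel{\mathcal L}sct'\mathrel{\mathcal R}sct.$$
So $v$ has a factor with a low value, again a contradiction. □

LEMMA 5.2 *Let $w$ be a nonempty word over $S$ in which each factor with at least four positions has a low value. Four reductions at bounded depth turn $w$ into a word over $N$ in which each factor with at least two positions contains a low letter.*

*Proof.* Consider a word satisfying the hypothesis, together with a factorization into exact blocks that is definable with bounded depth. To *contract* it, replace each ripe block $u$ by $\bar u$ and every other block by its value. A block of the second kind has at most three positions, so it is determined by its 4-type. Hence contraction is a reduction at bounded depth.

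Blocks with a low value become low letters. Moreover, if a factor of the new word comes from a factor with a low value, then its own value is low. Indeed, either it contains a low letter or its value has not changed.

We use two factorizations. Both are definable with a fixed depth, since case distinctions over letters require no quantifiers.

*The discrete factorization.* Group together positions that have finitely many positions between them. Each class is short or of type $\zeta$. We make the class a block, unless it is of type $\zeta$ and contains two different letters. In that case, take the first pair $(s,t)$, in a fixed enumeration, such that $s\ne t$ and $st$ is a factor of the class. Cut the class before every occurrence of $st$. These occurrences cannot overlap, so the resulting blocks are short and have at least two positions each.

All blocks are exact by Lemma 4.1. Of two adjacent blocks, either one is infinite or both have at least two positions, because adjacent finite blocks belong to the same class.

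Contract the discrete factorization of $w$ to obtain $w_1$. A factor of $w_1$ with at least two positions is infinite or contains two adjacent positions. In either case it comes from at least four positions of $w$, so its value is low.

Contract the discrete factorization of $w_1$ to obtain $w_2$. Again every factor with at least two positions has a low value. In addition, of any two adjacent letters of $w_2$ at least one is low, since at least one comes from a block with two or more positions.

*The dense factorization.* Two factors of $w_2$ that are shuffles and share a position also share a nonempty open interval. So they have the same letters. It follows that the union of all shuffle factors containing a given position, if there are any, is a shuffle. Thus the maximal shuffle factors are pairwise disjoint. Take these and the remaining single positions as blocks. They are exact by Lemma 4.1. Contract this factorization to obtain $w_3$.

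Suppose that a factor of $w_3$ has at least two positions and no low letter. Since the shuffles became low letters, it is a factor of $w_2$ that meets no shuffle factor and has no low letter. It has no adjacent positions, so it is densely ordered. Among its open intervals $(x,y)$ with $x<y$, one with the fewest distinct letters is a shuffle, a contradiction.

Finally, replace each letter $s$ of $w_3$ by $\nu([s])\in N$. This is a reduction with one-letter blocks, and low letters remain low. □

THEOREM 5.3 *From a finite algebra $M$ one can compute an integer $b$ with the following property. For every choice alphabet $A$, every $n\geq 0$ and every $w\in A^\sharp$, there is a word $v\in A^\sharp$ such that*
$$V_n(v)\subseteq V_b(w).$$

*Proof.* If $w$ is empty, take $v=w$. Otherwise, let $S$ and $\sigma$ be given by Lemma 3.4 for $A$ and $n$, and define heights, $\nu$ and $N$ as above. Since $[\sigma(a)]=[a]$ for $a\in A$, we may replace each letter $a$ of $w$ by $\nu([a])$. This reduces $w$ at depth 1 to a word over $N$.

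Let $K_1,\ldots,K_r$ be the $\mathcal J$-classes that meet $N$, in order of decreasing height. Then $r\le2^{|M|}$, and every word over $N$ is $K_1$-tight. By Lemmas 5.1 and 5.2, five reductions turn a nonempty $K_i$-tight word over $N$ into a word over $N$ in which each factor with at least two positions contains a letter of $K_{i+1}\cup\cdots\cup K_r$. For $i<r$, this word is $K_{i+1}$-tight. For $i=r$, it is a single letter $s$.

All these reductions are at depth at most $d$, for some $d$ computable from $M$. Let
$$b=(5\cdot2^{|M|}+1)(2d+\kappa+1).$$
By Lemma 3.3, $[s]=V_0(s)\subseteq V_b(w)$. Any $v\in\sigma^{-1}(s)$ satisfies $V_n(v)=[s]$. □

THEOREM 5.4 *Given an MSO formula $\varphi(\bar X,\bar Y)$ and an MSO sentence $\theta$, it is decidable whether $\varphi$ has a uniformizer over the class of countable linear orderings satisfying $\theta$. If it has one, then one can be computed.*

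*Proof.* If $\psi$ is a uniformizer of $\varphi$ over this class, then $\theta\wedge\psi$ is a uniformizer of $\theta\wedge\varphi$ over all countable orderings. Conversely, any uniformizer of $\theta\wedge\varphi$ over all countable orderings is a uniformizer of $\varphi$ over the class. So it suffices to treat the class of all countable orderings.

Compute a triple $(M,A,F)$ representing $\varphi$, the integer $b$ of Theorem 5.3, and the formula $\psi_b$ of Lemma 3.1. Suppose that $\varphi$ has a uniformizer. By Lemma 3.1, there is an $n$ such that $V_n(v)$ meets $F$ for every word $v$. By Theorem 5.3, $V_b(w)$ then meets $F$ for every word $w$. So $\psi_b$ is a uniformizer.

Thus $\varphi$ has a uniformizer iff $\psi_b$ is one, and this is decidable by Theorem 2.1. □

## 6 Applications

Being scattered and being well-ordered are MSO-definable properties. Among countable orderings, so are the order types $\zeta$ and $\eta$. Theorem 5.4 therefore gives the following.

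COROLLARY 6.1 *The uniformization problem is decidable over the class of all countable linear orderings, the class of countable scattered orderings, the class of countable ordinals, the integers, and the rationals.*

No sentence defines $\omega^\omega$ among the countable orderings, so individual ordinals need a further argument. Every countable ordinal can be written uniquely as $\omega^\omega\beta+\gamma$ with $\gamma<\omega^\omega$. Its *code* consists of the Cantor normal form of $\gamma$ and a bit telling whether $\beta>0$. We use the following classical fact [2, 19]: for every $k$ there is an $n$ such that all ordinals $\omega^n\delta$ with $\delta>0$ countable have the same $k$-type.

THEOREM 6.2 *Given an MSO formula $\varphi(\bar X,\bar Y)$ and the code of a countable ordinal $\alpha$, it is decidable whether $\varphi$ has a uniformizer over $\alpha$. If it has one, then one can be computed.*

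*Proof.* An ordinal below $\omega^\omega$ is effectively definable, so Theorem 5.4 applies to it. Let $\alpha=\omega^\omega\beta+\gamma$ with $\beta>0$, and choose $n_0$ with $\gamma<\omega^{n_0}$. For $n\ge n_0$, let
$$\mathcal C_n=\{\omega^n\delta+\gamma:\ \delta>0\text{ countable}\}.$$
These classes decrease with $n$, and they all contain $\alpha$. In a well-ordering, the positions that are multiples of $\omega^n$ are defined by iterating the definition of a limit point $n$ times. So each $\mathcal C_n$ is effectively definable.

The statement that $\psi$ uniformizes $\varphi$ is a sentence. If it holds in $\alpha$, then by the above fact and the composition theorem it holds throughout some $\mathcal C_n$. Hence $\varphi$ has a uniformizer over $\alpha$ iff it has one over some $\mathcal C_n$. It remains to bound $n$.

Let $(M,A,F)$ represent $\varphi$, and define
$$P_n=\{V(u):u\in A^\sharp\text{ is of type }\omega^n\},\qquad Q=\{V(u):u\in A^\sharp\text{ is of type }\gamma\}.$$
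Regard the disjoint union of $P_n$ and $Q$ as a choice alphabet, with $[X]=X$. Let $L_n$ consist of the nonempty well-ordered words over $P_n$, followed by one letter of $Q$ if $\gamma>0$.

*Claim.* The formula $\varphi$ has a uniformizer over $\mathcal C_n$ iff there is a $k$ such that $V_k(v)$ meets $F$ for all $v\in L_n$.

Suppose that there is such a $k$, and let $w\in A^\sharp$ have its order type in $\mathcal C_n$. Cut $w$ before each position that is a multiple of $\omega^n$, and replace each block $u$ by the letter $V(u)$ of $P_n$ or $Q$. By Lemma 3.2, this reduces $w$ to a word of $L_n$, at a depth independent of $w$. Lemmas 3.3 and 3.1 now give a uniformizer.

Conversely, suppose that $\varphi$ has a uniformizer over $\mathcal C_n$. By Lemma 3.1, there is an $\ell$ such that $V_\ell(w)$ meets $F$ for all words $w$ with order type in $\mathcal C_n$. Take $S$ and $\sigma$ from Lemma 3.4 for $A$ and $\ell$. For each letter $X$ of $P_n$ or $Q$, fix a word $u_X$ of the corresponding order type with $V(u_X)=X$. Let $\tau$ be the morphism into $S$ that sends $X$ to $\sigma(u_X)$.

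For $v\in L_n$, the word $\prod_x u_{v(x)}$ has its order type in $\mathcal C_n$, so $[\tau(v)]$ meets $F$. Also $[\tau(X)]\subseteq X$ for every letter $X$. Hence, by $(*)$, $v$ has a labeling with value in $F$ in which the label of $x$ depends only on $\tau(v_{<x})$, $v(x)$ and $\tau(v_{>x})$. By Theorem 2.3, these data are determined by the $k$-type of $(v,x)$, for some $k$ independent of $v$. This proves the claim.

By the claim, the existence of a uniformizer over $\mathcal C_n$ depends on $n$ only through $P_n$. Moreover, $P_n$ determines $P_{n+1}$, whose members are the sets
$$\{\pi(m_0m_1\cdots): m_i\in X_i\text{ for all }i\},\qquad X_0,X_1,\ldots\in P_n.$$
There are at most $2^{2^{|M|}}$ possibilities for $P_n$. Let $n_1=n_0+2^{2^{|M|}}$. Then every $P_n$ with $n\ge n_0$ occurs among $P_{n_0},\ldots,P_{n_1}$. Since the classes $\mathcal C_n$ decrease, $\varphi$ has a uniformizer over $\alpha$ iff it has one over $\mathcal C_{n_1}$. We now apply Theorem 5.4 to $\mathcal C_{n_1}$. □

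Taking $\beta=1$ and $\gamma=0$ answers the question left open in [16, 18].

COROLLARY 6.3 *The uniformization problem over $(\omega^\omega,<)$ is decidable.*
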